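# A short proof of the interpolating Airy limits for the three elliptic Ginibre ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Phillips found the edge limits of the matrix kernels of the real and quaternion elliptic Ginibre ensembles at weak non-Hermiticity. We prove these limits, and Bender's limit for the complex ensemble, from one telescoping sum and one integral over a circle. The sum shows that the limit formulas hold exactly at finite $N$ once the deformed Airy function is replaced by two consecutive weighted Hermite polynomials. The integral shows that these two functions converge. The proof also gives the error bound $O(N^{-1/3})$ for every kernel entry.

## 1. Introduction

The elliptic Ginibre ensembles are Gaussian matrices with real ($\beta=1$), complex ($\beta=2$) or quaternion ($\beta=4$) entries. Their $N$ eigenvalues fill an ellipse with semi-axes $(1\pm\tau)\sqrt N$. When $1-\tau\sim\sigma^2N^{-1/3}$, the correlations near the ends of the ellipse are governed by one-parameter deformations of the Airy kernels.

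**Known proofs.**

- For $\beta=2$ the result is due to Bender [Be], who used saddle-point analysis of a double contour integral. Other derivations are in [AB, AmB, ADM].
- Akemann and Phillips [AP] obtained the full matrix kernels for $\beta=1,4$. They insert Plancherel–Rotach asymptotics into single and double sums over the degree and treat these as Riemann sums. They invoke dominated convergence without giving a dominating function. For $\beta=1$, three kernel entries need separate calculations.
- Byun, Ebke and Seo [BES] proved the case $\beta=4$ with locally uniform convergence. They analyse a differential equation of Byun and Ebke [BE], whose inhomogeneous part contains the $\beta=2$ kernel and a further Hermite sum. They observed the rate $N^{-1/3}$ numerically.
- Byun and Lee [BL] treated the density of real eigenvalues for $\beta=1$, including its first correction. They use an identity of Lee and Riser [LR] and Plancherel–Rotach expansions. I know of no second proof for the full $\beta=1$ matrix kernel.

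**What is new.** We split the $\beta=2$ kernel into its even and odd halves. These satisfy a pair of linear equations, (7) below. Adding the equations solves $\beta=2$, eliminating the odd half solves $\beta=1$, and eliminating the even half solves $\beta=4$. This gives exact formulas for all entries in terms of two functions (Proposition 1). One elementary estimate for those functions (Proposition 2) finishes the proof.

No Riemann sum is approximated, and no limiting differential equation has to be solved for a kernel. We assume neither the Plancherel–Rotach formulas nor any known kernel limit. The inputs are the finite-$N$ formulas that define the kernels, Stirling's formula, and the integral and differential equation for $\mathrm{Ai}$. As far as I know, the error bound is new for the full $\beta=1$ and $\beta=4$ kernels.

**Borrowed ideas.** Recovering a kernel from its derivative along the diagonal is a device of Tracy and Widom [TW]. The sum of the two equations (7) is a form of the Lee–Riser identity. Relations between the $\beta=1,4$ kernels and the $\beta=2$ kernel appear in [AFNM] for Hermitian ensembles and in [FN, AP, BE] for elliptic ones. The even and odd half-sums also occur in the computation in [BE]. The contour integral for Hermite polynomials is classical.

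## 2. The theorem

We use the notation
$$(h_1\otimes h_2)(Z_1,Z_2)=h_1(Z_1)h_2(Z_2),\qquad h_1\wedge h_2=h_1\otimes h_2-h_2\otimes h_1,$$
$$Ih(Z)=\int_0^\infty h(Z+t)\,dt,\qquad \langle F\rangle(Z_1,Z_2)=\int_0^\infty F(Z_1+t,Z_2+t)\,dt .$$
The operators $\partial_j$ and $I_j$ act on $Z_j$. We write $z=x+iy$ and $Z=X+iY$.

### The kernels at finite $N$

Let $0<\tau<1$ and $a=1+\tau$. The monic Hermite polynomials $p_n(z)=(\tau/2)^{n/2}H_n(z/\sqrt{2\tau})$ have the generating function
$$e^{z\zeta-\tau\zeta^2/2}=\sum_{n\ge0}p_n(z)\frac{\zeta^n}{n!}.\tag{1}$$
For $\beta=4$, $N$ is twice the quaternion dimension. For $\beta=1$ we take $N$ even, as in [AP]. For $\beta=2$, $N$ is arbitrary.

The ensembles were solved at finite $N$ in [FKS, Ka, So, FN]. We state the result in the normalisation of [AP]. The pre-kernels are
$$\kappa_2=\frac1{\pi\sqrt{1-\tau^2}}\sum_{n<N}\frac{p_n\otimes p_n}{n!},\qquad
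\kappa_1=\frac1{2\sqrt{2\pi}\,a}\sum_{\substack{n<N\\ n\text{ even}}}\frac{(p_{n+1}-np_{n-1})\wedge p_n}{n!},$$
$$\kappa_4=\frac{a}{2\pi(1-\tau^2)^{3/2}}\sum_{\substack{n<N\\ n\text{ odd}}}\frac{p_n\wedge q_{n-1}}{n!},\qquad
q_{n-1}=(n-1)!!\sum_{\substack{j<n\\ j\text{ even}}}\frac{p_j}{j!!}.$$
The weights are
$$\omega(z)=e^{-\frac{x^2}{2a}-\frac{y^2}{2(1-\tau)}},\qquad
\omega_1(z)=e^{\frac{y^2-x^2}{2a}}\operatorname{erfc}\Big(\sqrt{\tfrac{2}{1-\tau^2}}\,|y|\Big)^{1/2}.$$

The edge scaling is
$$\varepsilon=N^{-1/3},\qquad \tau=1-\sigma_N^2\varepsilon,\qquad z=a\sqrt N+\sqrt\varepsilon\,Z .\tag{2}$$
Put $\chi=e^{-i(Y_1+Y_2)/\varepsilon}$, a phase that cancels in correlation functions. Define
$$\begin{aligned}
K^{(2)}_N(Z_1,Z_2)&=\varepsilon\chi\,\omega(z_1)\omega(z_2)\,\kappa_2(z_1,z_2),\\
K^{(4)}_N(Z_1,Z_2)&=-2i\varepsilon\chi\sqrt{|y_1y_2|}\;\omega(z_1)\omega(z_2)\,\kappa_4(z_1,z_2),\\
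K^{(1)}_N(Z_1,Z_2)&=\varepsilon\chi\,\omega_1(z_1)\omega_1(z_2)\,\kappa_1(z_1,z_2),\\
G_N(Z_1,X_2)&=-\int_{\mathbb R}\operatorname{sgn}(X_2-t)\,K_N^{(1)}(Z_1,t)\,dt,\\
W_N(X_1,X_2)&=\int_{\mathbb R}\operatorname{sgn}(X_1-t)\,G_N(t,X_2)\,dt .
\end{aligned}$$

These five functions determine all correlation functions of the rescaled eigenvalues. For $\beta=2$ these are $\det[K_N^{(2)}(Z_i,\bar Z_j)]$. For $\beta=4$ (with all $Y_j\ge0$) and $\beta=1$ they are, respectively,
$$\operatorname{Pf}\begin{bmatrix}K_N^{(4)}(Z_i,Z_j)&K_N^{(4)}(Z_i,\bar Z_j)\\ K_N^{(4)}(\bar Z_i,Z_j)&K_N^{(4)}(\bar Z_i,\bar Z_j)\end{bmatrix},\qquad
\operatorname{Pf}\begin{bmatrix}K_N^{(1)}(Z_i,Z_j)&-\mathbf G(Z_i,Z_j)\\ \mathbf G(Z_j,Z_i)&-\mathbf W(Z_i,Z_j)\end{bmatrix}.$$
Here, with $e_j=2i\operatorname{sgn}Y_j$,
$$\begin{aligned}
\mathbf G(Z_1,Z_2)={}&G_N(Z_1,X_2)\delta(Y_2)+e_2K_N^{(1)}(Z_1,\bar Z_2),\\
\mathbf W(Z_1,Z_2)={}&\big[W_N(X_1,X_2)-\operatorname{sgn}(X_2-X_1)\big]\delta(Y_1)\delta(Y_2)\\
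&+e_2G_N(\bar Z_2,X_1)\delta(Y_1)-e_1G_N(\bar Z_1,X_2)\delta(Y_2)\\
&-e_1e_2K_N^{(1)}(\bar Z_1,\bar Z_2)-e_1\delta^{(2)}(Z_1-\bar Z_2).
\end{aligned}$$

### The limits

For $\sigma>0$ put
$$A(Z)=e^{\sigma^6/12+\sigma^2Z/2}\operatorname{Ai}\big(Z+\tfrac{\sigma^4}{4}\big),\qquad B=IA,$$
$$\mu(Z)=e^{-Y^2/(2\sigma^2)},\qquad \nu(Z)=\sqrt{\operatorname{erfc}(|Y|/\sigma)},\qquad S=\langle A\otimes A\rangle,$$
$$T=\langle A\wedge B\rangle=\iint_{0<t<t'}\big[A(Z_1+t)A(Z_2+t')-A(Z_1+t')A(Z_2+t)\big]\,dt\,dt'.$$

**Theorem.** *Let $\sigma_N\to\sigma>0$ and $\Delta=N^{-1/3}+|\sigma_N-\sigma|$. As $N\to\infty$, the following limits hold with error $O(\Delta)$, uniformly for arguments in compact sets:*
$$\begin{aligned}
K_N^{(2)}&\to\frac{\mu\otimes\mu}{\sqrt\pi\,\sigma}\,S,\\
K_N^{(4)}&\to\frac{-i\sqrt{|Y_1Y_2|}}{4\sqrt\pi\,\sigma^3}\,(\mu\otimes\mu)\,T,\\
K_N^{(1)}&\to(\nu\otimes\nu)\,\frac{Z_1-Z_2}{4\sigma^2}\int_0^\infty(1-e^{-\sigma^2t})A(Z_1+t)A(Z_2+t)\,dt,\\
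-G_N&\to\nu(Z_1)\Big[S(Z_1,X_2)+\tfrac12A(Z_1)\big(1-B(X_2)\big)\Big],\\
-W_N&\to T(X_1,X_2)+B(X_2)-B(X_1).
\end{aligned}$$
*Hence the matrix kernels and all correlation functions converge at the same rate; for $\beta=1$ this refers to the coefficients of the delta functions. The correlation functions at the left edge, $z=-(a\sqrt N+\sqrt\varepsilon Z)$, have the same limits.*

These are the limit formulas of [AP]. For $\sigma_N=\sigma$ the error is $O(N^{-1/3})$.

## 3. One telescoping sum

Put $\phi_n(z)=e^{-z^2/(2a)}p_n(z)$. From (1) we have $p_n'=np_{n-1}$ and $zp_n=p_{n+1}+\tau np_{n-1}$. Therefore
$$a\phi_n'=n\phi_{n-1}-\phi_{n+1}.\tag{3}$$
The coefficients on the right do not involve $\tau$, so the algebra will be the same as for Hermitian matrices.

In the variable $Z$ of (2), set
$$u_n(Z)=\Big(\frac{2\varepsilon}{\pi}\Big)^{1/4}\frac{\phi_n(z)}{\sqrt{n!}},\qquad b_n=\frac{\sqrt{n\varepsilon}}{a},\qquad f=\sqrt{b_N}\,u_{N-1},\qquad g=\sqrt{b_N}\,u_N .$$
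Then (3) becomes
$$u_n'=b_nu_{n-1}-b_{n+1}u_{n+1},\qquad b_0=0.\tag{4}$$
Each $u_n$ is a polynomial times a Gaussian. This justifies the integrations and differentiations in this section. In particular, $I\partial=\partial I=-\mathrm{id}$ on these functions.

Define $s>0$ by $s^2=(1-\tau^2)/(2\varepsilon)=a\sigma_N^2/2$, and put
$$\mu_N(Z)=e^{i\varepsilon XY/a}e^{-Y^2/(2s^2)},\qquad \nu_N(Z)=e^{i\varepsilon XY/a}\sqrt{\operatorname{erfc}(|Y|/s)} .$$

**Proposition 1.** *Let $S_N=\frac12\langle f\otimes g+g\otimes f\rangle$ and $m=\frac12\int_{\mathbb R}g$. Then, exactly,*
$$\begin{aligned}
K_N^{(2)}&=\frac{\mu_N\otimes\mu_N}{\sqrt\pi\,s}\,S_N,\\
K_N^{(4)}&=\frac{-i\sqrt{|Y_1Y_2|}}{4\sqrt\pi\,s^3}\,(\mu_N\otimes\mu_N)\,\langle g\wedge If\rangle,\\
K_N^{(1)}&=\tfrac14(\nu_N\otimes\nu_N)\,\langle g\wedge f'\rangle,\\
-G_N&=\nu_N(Z_1)\big[S_N+\tfrac12f\otimes(m-Ig)\big],\\
-W_N&=\langle f\wedge Ig\rangle+m\big(If(X_2)-If(X_1)\big).
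\end{aligned}$$

**Proof.** Consider the two symmetric half-sums
$$U=\sum_{\substack{n<N\\ N-n\text{ even}}}u_n\otimes u_n,\qquad V=\sum_{\substack{n<N\\ N-n\text{ odd}}}u_n\otimes u_n .$$

*Step 1: the kernels in terms of $U$ and $V$.* Since $xy/a=Y/\varepsilon+\varepsilon XY/a$, the weights satisfy
$$e^{-iY/\varepsilon}\omega(z)=\mu_N(Z)\,e^{-z^2/(2a)},\qquad e^{-iY/\varepsilon}\omega_1(z)=\nu_N(Z)\,e^{-z^2/(2a)}.\tag{5}$$
By (3),
$$e^{-z^2/(2a)}(p_{n+1}-np_{n-1})=-a\phi_n',\qquad a\big(e^{-z^2/(2a)}q_{n-1}\big)'=-\phi_n\quad(n\text{ odd}).$$
The second identity follows by induction from $q_0=p_0$ and $q_{n+1}=p_{n+1}+(n+1)q_{n-1}$.

Thus $\kappa_1$ pairs $\phi_n$ with its derivative, and $\kappa_4$ pairs it with its tail integral. Write $\tilde\kappa_\beta=e^{-(z_1^2+z_2^2)/(2a)}\kappa_\beta$. Using $dz=\sqrt\varepsilon\,dZ$ and $1-\tau^2=2\varepsilon s^2$, we get
$$\varepsilon\tilde\kappa_2=\frac{U+V}{2\sqrt\pi\,s},\qquad
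\varepsilon\tilde\kappa_1=\frac{(\partial_2-\partial_1)U}{4},\qquad
\varepsilon^{3/2}\tilde\kappa_4=\frac{(I_2-I_1)V}{8\sqrt\pi\,s^3}.\tag{6}$$

*Step 2: the telescoping sum.* Let $d_n=b_n\,u_{n-1}\otimes u_n$ if $N-n$ is even, and $d_n=b_n\,u_n\otimes u_{n-1}$ if $N-n$ is odd. By (4), $d_n-d_{n+1}$ equals $u_n'\otimes u_n$ in the first case and $u_n\otimes u_n'$ in the second. Also $d_0=0$ and $d_N=f\otimes g$. Summing over $n<N$, and then exchanging the variables, gives
$$\boxed{\ \partial_1U+\partial_2V=-f\otimes g,\qquad \partial_2U+\partial_1V=-g\otimes f.\ }\tag{7}$$

Let $D=\partial_1+\partial_2$. We combine these equations in three ways: their sum, $\partial_2(\text{second})-\partial_1(\text{first})$, and $I_2(\text{second})-I_1(\text{first})$. The results are
$$\begin{aligned}
D(U+V)&=-(f\otimes g+g\otimes f),\\
D(\partial_2-\partial_1)U&=-g\wedge f',\\
D(I_2-I_1)V&=-g\wedge If .
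\end{aligned}$$
If $F(Z_1+t,Z_2+t)\to0$ as $t\to+\infty$, then $F=-\langle DF\rangle$. Hence
$$U+V=2S_N,\qquad(\partial_2-\partial_1)U=\langle g\wedge f'\rangle,\qquad(I_2-I_1)V=\langle g\wedge If\rangle .$$
With (5) and (6), this proves the first three formulas.

*Step 3: the two integrated entries.* The first equation of (7) can be rewritten as $(\partial_2-\partial_1)U=2\partial_2S_N+f\otimes g$. Since $\nu_N=1$ on $\mathbb R$, for real $t$ we have
$$K_N^{(1)}(Z_1,t)=\nu_N(Z_1)\big[\tfrac12\partial_tS_N(Z_1,t)+\tfrac14f(Z_1)g(t)\big].$$
Integration against $\operatorname{sgn}(X_2-t)$ turns $\partial_tS_N$ into $2S_N$ and $g$ into $2(m-Ig)$. This gives the formula for $G_N$.

On $\mathbb R^2$ the function $K_N^{(1)}$ is integrable and antisymmetric. So $W_N$ is antisymmetric, and
$$W_N(X_1+t,X_2+t)\to-\iint_{\mathbb R^2}K_N^{(1)}=0\qquad(t\to+\infty).$$
Since $\partial_1W_N=2G_N$ and $S_N$ is symmetric,
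$$DW_N=2G_N(X_1,X_2)-2G_N(X_2,X_1)=f\wedge(Ig-m).$$
Now $-W_N=\langle DW_N\rangle$ is the last formula. ∎

## 4. One integral

**Proposition 2.** *For each $R>0$ there is a constant $C$ such that, for all large $N$, all $|Z_0|\le R$, all $t\ge0$ and $h\in\{f,g\}$,*
$$|A(Z_0+t)|\le Ce^{-t/4},\qquad |h(Z_0+t)-A(Z_0+t)|\le C\Delta e^{-t/4}.\tag{8}$$

**Proof.** Let $Z=Z_0+t$, and let $w=1+ik$ with $k$ real. Constants below depend only on $R$ and $\sigma$.

*The two integrals.* For $\rho>0$ and $\lambda\in\mathbb C$ one has $\operatorname{Ai}(\lambda)=\frac1{2\pi i}\int_{\rho+i\mathbb R}e^{v^3/3-\lambda v}\,dv$. Substituting $v=w+\sigma^2/2$ gives
$$A(Z)=\frac1{2\pi}\int_{\mathbb R}e^{\Psi}\,dk,\qquad\Psi=\frac{w^3}3+\frac{\sigma^2w^2}2-Zw .\tag{9}$$

By (1), $p_n(z)/n!$ is the mean of $e^{z\zeta-\tau\zeta^2/2}\zeta^{-n}$ over the circle $\zeta=\sqrt N e^{-\varepsilon w}$, $|k|\le\pi/\varepsilon$. Take $n=N-j$, where $j=1$ for $h=f$ and $j=0$ for $h=g$. Put $\eta=1-e^{-\varepsilon w}$. Inserting (2) gives
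$$h(Z)=\frac{\gamma}{2\pi}\int_{|k|\le\pi/\varepsilon}e^{\Psi_N}\,dk,\qquad
\Psi_N=\Phi(k)-\frac{Z\eta}{\varepsilon}-\frac{\varepsilon Z^2}{2a}-j\varepsilon w,\tag{10}$$
where
$$\Phi(k)=N\Big(\varepsilon w-\eta-\frac\tau2\eta^2\Big),\qquad
\gamma=\Big(\frac2a\cdot\frac{N!\,e^N}{N^N\sqrt{2\pi N}}\Big)^{1/2}.$$
The constant $\gamma$ is the same for both $j$, because $n!/N^n$ is. By Stirling's formula, $\gamma=1+O(\varepsilon)$.

*The exponents are close.* On the whole circle, $\xi=\varepsilon w$ satisfies $|\xi|\le1+\pi$. So the Taylor estimates
$$\eta=\xi+O(|\xi|^2),\qquad \xi-\eta-\tfrac12\eta^2=\tfrac13\xi^3+O(|\xi|^4)$$
hold uniformly. We have $\Phi=N(\xi-\eta-\frac12\eta^2)+\frac12\sigma_N^2(\eta/\varepsilon)^2$, with $N\varepsilon^3=1$ and $|w|\ge1$. It follows that
$$\Phi(0)=O(1),\qquad|\Psi_N-\Psi|\le C\Delta\,(|w|+|Z|)^4 .\tag{11}$$

*Both integrands have a Gaussian bound.* Put $r=e^{-\varepsilon}$ and $\theta=\varepsilon k\in[-\pi,\pi]$. Up to an additive constant, $-\eta-\frac\tau2\eta^2$ equals $ae^{-\varepsilon w}-\frac\tau2e^{-2\varepsilon w}$. Therefore
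$$\operatorname{Re}\Phi(k)-\Phi(0)=-Nr(1-\cos\theta)\big[a-\tau r(1+\cos\theta)\big].$$
Since $2\tau\le a$, the bracket is at least $a(1-r)\ge\varepsilon/2$. Also $r\ge1/e$ and $1-\cos\theta\ge2\theta^2/\pi^2$. So the right side is at most $-k^2/(e\pi^2)\le-k^2/30$.

Next, $|\eta|\le\varepsilon|w|$ and $\operatorname{Re}\eta\ge1-r\ge\varepsilon/2$, which give $\operatorname{Re}(-Z\eta/\varepsilon)\le R|w|-t/2$. The last two terms of $\Psi_N$ have total real part at most $R^2$. Hence
$$|e^{\Psi_N}|\le M(k):=Ce^{-k^2/30+R|k|-t/2}.$$
Because $\operatorname{Re}w^3=1-3k^2$ and $\operatorname{Re}w^2\le1$, we also have $|e^\Psi|\le M(k)$ for all real $k$. By (9), this proves the bound on $A$.

*Conclusion.* On $|k|\le\pi/\varepsilon$ use $|e^{\Psi_N}-e^\Psi|\le M(k)|\Psi_N-\Psi|$ together with (11). On $|k|>\pi/\varepsilon$ use $|e^\Psi|\le\varepsilon|k|M(k)$. Comparing (9) and (10), we obtain
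$$|h(Z)-A(Z)|\le C\Delta\int_{\mathbb R}(|w|+|Z|)^4M(k)\,dk\le C'\Delta(1+t)^4e^{-t/2},$$
which implies (8). ∎

## 5. Proof of the theorem

The bounds (8) also hold with $(h,A)$ replaced by $(h',A')$, by Cauchy's estimate on discs of radius $1$. They hold for $(Ih,B)$ by integration in $t$. So in every term of Proposition 1 we may replace $f$ and $g$ by $A$, keeping the number $m$ fixed, with a locally uniform error $O(\Delta)$.

Since $s=\sigma+O(\Delta)$, we may replace $s,\mu_N,\nu_N$ by $\sigma,\mu,\nu$ with the same error.

The number $m$, needed only for even $N$, can be computed exactly. Integrating (3) over $\mathbb R$ gives $\int\phi_{n+1}=n\int\phi_{n-1}$, so $\int\phi_N=\sqrt{2\pi a}\,(N-1)!!$. By Stirling's formula,
$$m=\Big(\sqrt{\frac{\pi N}2}\;\frac{(N-1)!!}{N!!}\Big)^{1/2}=1+O(N^{-1}).$$

This proves all five limits, with that of $K_N^{(1)}$ in the form $\frac14(\nu\otimes\nu)\langle A\wedge A'\rangle$. To reach the stated form, note that Airy's equation reads $A''=\sigma^2A'+ZA$. Hence $\Omega(t)=(A\wedge A')(Z_1+t,Z_2+t)$ satisfies
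$$\frac{d}{dt}\Big[(1-e^{-\sigma^2t})\,\Omega\Big]=\sigma^2\Omega-(Z_1-Z_2)(1-e^{-\sigma^2t})A(Z_1+t)A(Z_2+t).$$
The bracket vanishes at $t=0$ and as $t\to\infty$. Integrating gives
$$\langle A\wedge A'\rangle=\frac{Z_1-Z_2}{\sigma^2}\int_0^\infty(1-e^{-\sigma^2t})A(Z_1+t)A(Z_2+t)\,dt,$$
as required.

The matrix kernels and correlation functions are polynomials in values of the five functions, with coefficients independent of $N$, so they converge at the same rate. Finally, each ensemble is invariant under changing the sign of the matrix. The rescaled correlation functions at the two edges therefore coincide for every $N$. ∎
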